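\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PT}{\mathbb{P}^1_{3,3,3}}
\newcommand{\PH}{\mathbb{P}^1_{2,3,6}}
\newcommand{\PQ}{\mathbb{P}^1_{2,4,4}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\D}[2]{\Delta_{#1}^{#2}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Orbi-spheres and Euclidean triangles]{On orbi-spheres in elliptic
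$\mathbb{P}^1$ orbifolds and Euclidean triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Hong and Shin for the quantum
cohomology rings of $\PT$, $\PQ$ and $\PH$. Counting the poles of one
differential on the sphere excludes nodal curves and identifies the
contributing orbi-spheres with Euclidean triangles. The same argument covers
the domain $\PP^1_{3,6,6}$, for which their count was conjectural.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantum cohomology deforms the cup product by counting holomorphic spheres with
three marked points. In the orbifold theory of Chen and Ruan \cite{CR}, these
spheres may have cone points, and their inputs may come from twisted sectors.
One can seldom write down all such orbi-spheres. Among the targets for which
this is possible are the elliptic orbifold projective lines $\PT$, $\PQ$ and
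$\PH$, the quotients of elliptic curves by $\Z_3$, $\Z_4$ and $\Z_6$.

Their Gromov-Witten invariants were studied through the WDVV equations by
Satake-Takahashi \cite{ST} (for $\PT$), Krawitz-Shen \cite{KS} and Shen-Zhou
\cite{SZ}. Hong and Shin \cite{HS} obtained the 3-fold invariants by a direct
count. They proved that, unless its domain is $\PP^1_{3,6,6}$, a non-constant
contributing orbi-sphere is an orbifold covering. It then lifts to a linear map
of $\C$, whose coefficient solves a Diophantine equation.

The aim of this paper is to reach their results by a shorter route, which does
not need the orbi-sphere to be a covering. Put $Q_F(a,b)=a^2-ab+b^2$ and
$Q_G(a,b)=a^2+b^2$, and let
\[
F_{s,m}(q)=\sum_{\substack{a,b\in\Z\\ Q_F(a,b)\equiv s\ (m)}}q^{Q_F(a,b)},
\qquad
G_{s,m}(q)=\sum_{\substack{a,b\in\Z\\ Q_G(a,b)\equiv s\ (m)}}q^{Q_G(a,b)}.
\]
We write $\D{i}{\theta}$ for the twisted sector of age $\theta$ at the $i$-th
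cone point, and
$\langle\alpha,\beta,\gamma\rangle=\sum_{d\ge0}
\langle\alpha,\beta,\gamma\rangle_{0,3,d}\,q^d$.
Invariants with the unit as an input are given by the Poincar\'e pairing.
\emph{Each theorem below lists, up to the order of the inputs, all the other
nonzero 3-fold invariants.} For $d>0$, we also show that the coefficient of
$q^d$ is the actual number of points of the compactified moduli space.

The product on $\PT$ is governed by $Q_F$ modulo $3$.

\begin{theorem}[{\cite[Theorem 1.1]{HS}}]\label{thm:333}
For $\PT$ and $i=1,2,3$,
\[
\langle\D1{1/3},\D2{1/3},\D3{1/3}\rangle=\tfrac16F_{1,3}(q),\qquad
\langle\D i{1/3},\D i{1/3},\D i{1/3}\rangle=\tfrac13F_{0,3}(q).
\]
\end{theorem}

For $\PQ$, this role is played by $Q_G$ modulo $4$.

\begin{theorem}[{\cite[Theorem 1.2]{HS}}]\label{thm:244}
For $\PQ$ and $\{j,k\}=\{2,3\}$,
\begin{align*}
\langle\D1{1/2},\D j{1/4},\D k{1/4}\rangle&=\tfrac14G_{1,4}(q),\\
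\langle\D j{2/4},\D j{1/4},\D j{1/4}\rangle&=\tfrac14G_{0,4}(q),\\
\langle\D k{2/4},\D j{1/4},\D j{1/4}\rangle&=\tfrac14G_{2,4}(q).
\end{align*}
\end{theorem}

The condition $j\neq k$ is implicit in the statement in \cite{HS}, as
Section~6 there shows. For $\PH$ we return to $Q_F$.

\begin{theorem}\label{thm:236}
For $\PH$, the following hold.
\begin{enumerate}
\item The invariants with ages $\frac12,\frac13,\frac16$ are
\begin{align*}
\langle\D1{1/2},\D2{1/3},\D3{1/6}\rangle&=\tfrac16F_{1,6}(q),&
\langle\D3{3/6},\D2{1/3},\D3{1/6}\rangle&=\tfrac16F_{4,6}(q),\\
\langle\D1{1/2},\D3{2/6},\D3{1/6}\rangle&=\tfrac16F_{3,6}(q),&
\langle\D3{3/6},\D3{2/6},\D3{1/6}\rangle&=\tfrac16F_{0,6}(q).
\end{align*}
\item The invariants with ages $\frac13,\frac13,\frac13$ are
\begin{align*}
\langle\D3{2/6},\D3{2/6},\D3{2/6}\rangle&=\tfrac16F_{0,3}(q^2),&
\langle\D2{1/3},\D2{1/3},\D3{2/6}\rangle&=\tfrac16F_{1,3}(q^2),\\
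\langle\D2{1/3},\D2{1/3},\D2{1/3}\rangle&=\tfrac13F_{0,3}(q^2).
\end{align*}
\item The invariants with ages $\frac16,\frac16,\frac23$ are
\begin{align*}
\langle\D3{1/6},\D3{1/6},\D3{4/6}\rangle&=\tfrac16F_{0,3}(q^2),&
\langle\D3{1/6},\D3{1/6},\D2{2/3}\rangle&=\tfrac16F_{1,3}(q^2).
\end{align*}
\end{enumerate}
\end{theorem}

Items (1) and (2) are \cite[Proposition 1.3]{HS}, and item (3) is
\cite[Conjecture 6.3]{HS}. The WDVV method also determines the invariants in
(3); what we add there is the classification of the maps.

The proof rests on one observation. If the target is a quotient by $\Z_n$, it
carries the differential $(dz)^n$. The pull-back of this differential to a
sphere is zero or has degree $-2n$, and its poles are bounded by the ages of
the inputs. With at most two cone points there are too few poles, so no bubble
can occur. With three cone points of total age one there are just enough, so
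the map is a Schwarz-Christoffel map onto a triangle. This replaces the case
analysis of bubbles, the Riemann-Hurwitz estimates and the lifting to linear
maps in \cite{HS}. Constant maps and symmetry factors need no separate
discussion, and neither does any particular domain.

The ingredients have a history. Schwarz-Christoffel integrals are the classical
instanton solutions by which Yukawa couplings of toroidal orbifolds are written
as lattice sums in string theory \cite{DFMS,HV,BKM}. The passage between
branched covers of elliptic orbifolds, flat surfaces and $n$-differentials is
standard; see Engel \cite{E}. Pascali-Petronio \cite{PP} had already related
coverings between Euclidean orbifolds to quadratic forms. Our regularity
argument is a variant of the one in \cite{HS}, and the final congruences are
essentially theirs. The contribution here is to combine these ideas into a
complete description of the moduli spaces. No result of the papers just named
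is used in the proof.

\section{Preliminaries}

In this section, we fix models for the three orbifolds and describe maps into
them by multivalued functions.

\subsection{Elliptic orbifolds}
Set
\[
\tau=e^{2\pi\ii/3},\qquad \eta=\frac1{1-\tau}=\frac{2+\tau}3,\qquad
\sigma=\frac1{1-\ii}=\frac{1+\ii}2 .
\]
Let $\Lambda=\Z[\tau]$ if $n=3,6$, and $\Lambda=\Z[\ii]$ if $n=4$. Then
\[
X=[\C/\Gamma],\qquad
\Gamma=\{z\mapsto\epsilon z+\ell \;:\; \epsilon^n=1,\ \ell\in\Lambda\}.
\]
Denote by $R(p,\theta)$ the rotation about $p$ through the angle $2\pi\theta$.
For $0<\theta<1$ with $n\theta\in\Z$, it belongs to $\Gamma$ exactly when $p$
lies in the lattice $C_\theta=(1-e^{2\pi\ii\theta})^{-1}\Lambda$. We shall need
\begin{equation}\label{eq:centers}
C_{1/2}=\tfrac12\Lambda,\qquad C_{1/3}=C_{2/3}=\eta\Lambda,\qquad
C_{1/4}=\sigma\Lambda,\qquad C_{1/6}=\Lambda .
\end{equation}
The centers of rotation form three $\Gamma$-orbits $L_1,L_2,L_3$, one over each
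cone point. We write $r_i$ for the order of the stabilizer of a point of $L_i$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|ccc|c}
X=\PP^1_{r_1,r_2,r_3}&n&L_1&L_2&L_3&\Area(X)\\ \hline
\PT&3&\Lambda&\eta+\Lambda&-\eta+\Lambda&\sqrt3/6\\
\PQ&4&\frac12\Lambda\setminus\sigma\Lambda&\Lambda&\sigma+\Lambda&1/4\\
\PH&6&\frac12\Lambda\setminus\Lambda&\eta\Lambda\setminus\Lambda&\Lambda&\sqrt3/12
\end{array}
\]

\subsection{Orbi-spheres and their liftings}\label{subsec:lift}
Let $\Sigma$ be $\PP^1$ with cone points $z_1,\dots,z_k$, and let $S$ be their
complement. Orbifold maps are always assumed to be injective on local groups.
By the definition of a quotient stack, a holomorphic map $u:\Sigma\to X$ is a
principal $\Gamma$-covering of $\Sigma$ with an equivariant holomorphic map to
$\C$. (In the language of \cite{CR}, take discs in $\C$ as charts of $X$. A
compatible system then consists of local lifts to $\C$ and a $\Gamma$-valued
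cocycle relating them, which is the same data.)

Trivializing the covering at a base point of $S$, we get a multivalued
holomorphic function $f$ on $S$ and a homomorphism $\rho:\pi_1(S)\to\Gamma$
such that continuation along $\gamma$ turns $f$ into $\rho(\gamma)\circ f$.

Let $\gamma_\nu$ be a positive loop around $z_\nu$, and let $t_\nu=s^m$ be a
local coordinate there, where $m$ is the order of $z_\nu$. The element
$\rho(\gamma_\nu)$ has order $m$, so it is a rotation. The corresponding branch
of $f$ is holomorphic and equivariant in $s$. Comparing Taylor coefficients
gives
\begin{equation}\label{eq:local}
\rho(\gamma_\nu)=R(p_\nu,\theta_\nu),\qquad
f=p_\nu+t_\nu^{\theta_\nu}h_\nu(t_\nu),
\end{equation}
where $0<\theta_\nu<1$, $n\theta_\nu\in\Z$, and $h_\nu$ is holomorphic at $0$.
The input at $z_\nu$ is $\D{i}{\theta_\nu}$, where $p_\nu\in L_i$. Conversely,
a pair $(f,\rho)$ satisfying \eqref{eq:local} extends over the charts
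$t_\nu=s^m$, with $m$ the denominator of $\theta_\nu$, and defines a map $u$.

We call $(f,\rho)$ a \emph{lifting} of $u$. A change of trivialization replaces
it by $(g\circ f,\,g\rho g^{-1})$ with $g\in\Gamma$. Thus isomorphism classes
of maps from $\Sigma$ are $\Gamma$-orbits of liftings, and their automorphism
groups are the stabilizers.

\section{Gromov-Witten theory of elliptic orbifolds}\label{sec:GW}

In this section, we list what we use from the foundations \cite{CR,AGV}. The
space $H^*_{orb}(X,\Q)$ has a basis consisting of $1$, $[pt]$ and the classes
$\D{i}{\theta}$ with $0<\theta<1$ and $r_i\theta\in\Z$. Their degrees are $0$,
$2$ and $2\theta$. The invariant $\langle\alpha,\beta,\gamma\rangle_{0,3,d}$ is
defined by the moduli space of genus-0 stable maps with three markings whose
underlying map has degree $d$. The domain of such a map is a tree of spheres,
with cone points allowed only at the special points, namely markings and nodes.
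A component on which the map is constant has at least three special points.

\begin{enumerate}
\item[(i)] The invariants are symmetric in their inputs, and
$\langle1,\alpha,\beta\rangle$ is the Poincar\'e pairing of $\alpha$ and
$\beta$. Since $c_1(X)=0$, an invariant vanishes unless the degrees of its
inputs add up to $2$.
\item[(ii)] Suppose the inputs are twisted sectors whose ages add up to $1$, so
that the virtual dimension is zero. If every stable map $u$ of this type and of
degree $d$ has irreducible domain and is regular, that is,
$H^1(\Sigma,u^*TX)=0$, then the invariant equals $\sum_{[u]}1/|\Aut(u)|$.
\end{enumerate}

A triple of basis elements of total degree $2$ which contains $[pt]$ also
contains $1$. So it remains to compute
$\langle\D i{\theta_1},\D j{\theta_2},\D k{\theta_3}\rangle$ for
$\theta_1+\theta_2+\theta_3=1$.

\section{Holomorphic orbifold maps}

In this section, we classify the relevant stable maps for the three targets at
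once.

\subsection{Absence of degenerate maps}

\begin{lemma}\label{lem:poles}
Let $(f,\rho)$ be a lifting of a non-constant orbi-sphere whose cone points
$z_1,\dots,z_k$ have ages $\theta_1,\dots,\theta_k$. Then
$\sum_\nu(1-\theta_\nu)\ge2$, and in particular $k\ge3$. If
$\sum_\nu(1-\theta_\nu)=2$, then $(df)^n$ is a rational $n$-differential on
$\PP^1$ with divisor $-\sum_\nu n(1-\theta_\nu)z_\nu$.
\end{lemma}

\begin{proof}
Continuation multiplies $df$ by $n$-th roots of unity, so $(df)^n$ is
single-valued. It is holomorphic on $S$, and by \eqref{eq:local} it has order
at least $-n(1-\theta_\nu)$ at $z_\nu$. The orders of a nonzero rational
$n$-differential on $\PP^1$ add up to $-2n$. Both claims follow.
\end{proof}

\begin{cor}\label{cor:nodal}
Every genus-0 stable map to $X$ with three markings has irreducible domain.
\end{cor}

\begin{proof}
A tree with more than one component has at least two leaves, and one of them
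carries at most one marking. This leaf has at most two special points. By
Lemma~\ref{lem:poles} the map is constant on it, contrary to stability.
\end{proof}

\subsection{Orbi-spheres and triangles}
Fix positive $\theta_1,\theta_2,\theta_3\in\frac1n\Z$ with sum $1$. We place
the markings at $(z_1,z_2,z_3)=(0,1,\infty)$, which leaves no reparametrization
of the domain. We take the base point in the upper half plane $\HH$, and let
$\gamma_\nu$ approach $z_\nu$ within $\HH$. Consider
\[
\varphi(t)=\int_0^t x^{\theta_1-1}(1-x)^{\theta_2-1}\,dx,\qquad t\in\HH .
\]
By the classical Schwarz-Christoffel formula \cite[Chapter 6, \S2]{A},
$\varphi$ maps $\HH$ conformally onto the interior of a triangle. Its vertices
$\varphi(z_1),\varphi(z_2),\varphi(z_3)$ are in counterclockwise order, and its
angles there are $\pi\theta_1,\pi\theta_2,\pi\theta_3$.

In the coordinates $t_1=t$, $t_2=1-t$ and $t_3=1/t$, the form $d\varphi$ is
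$t_\nu^{\theta_\nu-1}dt_\nu$ times a holomorphic function which is nonzero at
$z_\nu$. Hence $(d\varphi)^n$ has divisor $-\sum_\nu n(1-\theta_\nu)z_\nu$, and
termwise integration gives
\begin{equation}\label{eq:phi}
\varphi=\varphi(z_\nu)+t_\nu^{\theta_\nu}\cdot(\text{holomorphic})
\quad\text{near } z_\nu .
\end{equation}

\begin{definition}
A \emph{$\theta$-triangle} is a triple $T=(p_1,p_2,p_3)$ of the form
$p_\nu=p+\mu\varphi(z_\nu)$ with $p,\mu\in\C$. In other words, it is a
counterclockwise triangle with angles $\pi\theta_\nu$, or three equal points.
It is \emph{admissible} if $p_\nu\in C_{\theta_\nu}$ for $\nu=1,2,3$.
\end{definition}

\begin{prop}\label{prop:triangle}
The assignment $(f,\rho)\mapsto T=(p_1,p_2,p_3)$ given by \eqref{eq:local} is a
$\Gamma$-equivariant bijection from liftings with ages
$\theta_1,\theta_2,\theta_3$ to admissible $\theta$-triangles. The orbi-sphere
corresponding to $T$ has degree $2\Area(T)/\Area(X)$.
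\end{prop}

\begin{proof}
If $f$ is not constant, then $(df)^n$ and $(d\varphi)^n$ have the same divisor
by Lemma~\ref{lem:poles}, so they are proportional. In every case, therefore,
\[
f=p+\mu\varphi\quad\text{on }\HH
\]
for some $p,\mu\in\C$. Letting $t\to z_\nu$ gives $p_\nu=p+\mu\varphi(z_\nu)$.
So $T$ is a $\theta$-triangle, and it is admissible because
$R(p_\nu,\theta_\nu)=\rho(\gamma_\nu)\in\Gamma$. It determines $p$ and $\mu$,
hence $f$. It also determines $\rho$, since the $\gamma_\nu$ generate
$\pi_1(S)$. Equivariance is clear.

Conversely, let $p_\nu=p+\mu\varphi(z_\nu)$ be admissible and put
$f=p+\mu\varphi$. By \eqref{eq:phi}, $f$ has the local form \eqref{eq:local},
and continuation along $\gamma_\nu$ composes it with
$R(p_\nu,\theta_\nu)\in\Gamma$. These rotations define a homomorphism $\rho$.
Indeed, for $\mu\ne0$ they are the monodromy of a non-constant function, and
for $\mu=0$ they have a common center and total angle $2\pi$.

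Finally, $|f'(t)|=|\mu|\,|t|^{\theta_1-1}|1-t|^{\theta_2-1}$ is invariant under
$t\mapsto\bar t$. Thus
\[
\deg(u)\Area(X)=\int_S|f'|^2=2\int_\HH|f'|^2=2\Area(T).\qedhere
\]
\end{proof}

In particular, a non-constant orbi-sphere has no automorphisms, since only the
identity of $\Gamma$ fixes two distinct points.

\subsection{Regularity}

\begin{lemma}\label{lem:regular}
Every orbi-sphere $u$ in Proposition~\ref{prop:triangle} is regular.
\end{lemma}

\begin{proof}
The differential $(dz)^n$ trivializes $(TX)^{\otimes n}$, so $u^*TX$ has degree
zero. Orbifold Riemann-Roch \cite{AGV} then gives
\[
h^0(u^*TX)-h^1(u^*TX)=\deg(u^*TX)+1-(\theta_1+\theta_2+\theta_3)=0.
\]
A holomorphic section $\xi$ of $u^*TX$ vanishes at $z_1$, where the local group
acts nontrivially on the fiber. So $\xi^{\otimes n}$ is a holomorphic function
on $\PP^1$ with a zero, and $\xi=0$. Hence $h^1=h^0=0$.
\end{proof}

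\subsection{The counting formula}
Up to order, there are five triples of ages. For each of them, the following
table gives a $\theta$-triangle $(0,v_2,v_3)$ and the ratio $\kappa$ of twice
its area, $\operatorname{Im}(\bar v_2v_3)$, to $\Area(X)$. (Note that
$\eta=\frac12+\frac{\sqrt3}6\ii$ and $1+\tau=e^{\pi\ii/3}$.)
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|cc|c}
X&(\theta_1,\theta_2,\theta_3)&v_2&v_3&\kappa\\ \hline
\PT&(\frac13,\frac13,\frac13)&\eta&(1+\tau)\eta&1\\
\PQ&(\frac14,\frac12,\frac14)&\frac12&\sigma&1\\
\PH&(\frac16,\frac12,\frac13)&\frac12&\eta&1\\
\PH&(\frac13,\frac13,\frac13)&\eta&(1+\tau)\eta&2\\
\PH&(\frac16,\frac16,\frac23)&1&\eta&2
\end{array}
\end{equation}

\begin{prop}\label{prop:count}
In each row of \eqref{eq:table}, and for any choice of $p\in L_i$,
\begin{equation}\label{eq:count}
\langle\D i{\theta_1},\D j{\theta_2},\D k{\theta_3}\rangle
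=\frac1{r_i}\sum_{\substack{\lambda\in\Lambda\\
p+\lambda v_2\in L_j,\ \ p+\lambda v_3\in L_k}}q^{\kappa|\lambda|^2}.
\end{equation}
\end{prop}

\begin{proof}
By Corollary~\ref{cor:nodal} and Lemma~\ref{lem:regular}, we may apply (ii) of
Section~\ref{sec:GW}. By Proposition~\ref{prop:triangle}, we must then count
$\Gamma$-orbits of admissible triangles in $L_i\times L_j\times L_k$, each
weighted by the inverse of the order of its stabilizer. The group $\Gamma$ is
transitive on $L_i$, with stabilizers of order $r_i$. So this count is $1/r_i$
times the number of such triangles with first vertex $p$.

The $\theta$-triangles with first vertex $p$ are
$(p,\,p+\lambda v_2,\,p+\lambda v_3)$ for $\lambda\in\C$. By
\eqref{eq:centers}, in every row we have $C_{\theta_2}=v_2\Lambda$ and
$C_{\theta_3}=v_3\Lambda$, and both contain $C_{\theta_1}\ni p$. Hence the
triangle is admissible exactly when $\lambda\in\Lambda$, and its degree is
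$\kappa|\lambda|^2$.
\end{proof}

\section{The quantum cohomology ring of $\PT$}

In this section, we prove Theorem~\ref{thm:333} by reading off the inputs in
\eqref{eq:count}. Write $\lambda=a+b\tau$ and $c=a+b$, and put
$N=|\lambda|^2=Q_F(a,b)=c^2-3ab$. Then $N\equiv0\pmod3$ if $3\mid c$, and
$N\equiv1\pmod3$ otherwise. The class of $\eta$ has order $3$ modulo $\Lambda$,
and $\tau\eta=\eta-1$. Therefore
\begin{equation}\label{eq:mod3}
\lambda\eta\equiv c\eta,\qquad \lambda(1+\tau)\eta\equiv-c\eta\pmod\Lambda .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:333}]
Modulo $\Lambda$, the three vertices are $p$, $p+c\eta$ and $p-c\eta$. If
$N\equiv0\pmod 3$, they lie in the same $L_i$, which gives $\frac13F_{0,3}$. If
$N\equiv1\pmod3$, they lie in three different $L_i$. In that case
$\lambda\mapsto-\lambda$ exchanges the last two inputs, so each of the two
orders receives $\frac12\cdot\frac13F_{1,3}$. No other inputs occur.
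\end{proof}

\section{Further applications: (2,3,6), (2,4,4)}

In this section, we do the same for the other four rows of \eqref{eq:table}.

\subsection{The product on $QH^*_{orb}(\PH)$}
We keep the notation $\lambda,c,N$ of the previous section.

\begin{proof}[Proof of Theorem~\ref{thm:236}]
(1) The first input is $\D3{1/6}$, so we take $p=0$, and the factor is
$\frac16$. The vertex $\lambda/2$ lies in $L_3$ if $a$ and $b$ are both even,
that is, if $N$ is even. Otherwise it lies in $L_1$. By \eqref{eq:mod3}, the
vertex $\lambda\eta$ lies in $L_3$ if $N\equiv0\pmod3$, and in $L_2$ if
$N\equiv1\pmod3$. The four combinations are $N\equiv1,4,3,0\pmod6$, in the
order listed in the theorem.

(2) The degree is $2N$, and the vertices are $p$, $p+c\eta$, $p-c\eta$ modulo
$\Lambda$. For $p=0$ the factor is $\frac16$. The last two vertices both lie in
$L_3$ if $N\equiv0\pmod3$, and both lie in $L_2$ if $N\equiv1\pmod3$. This
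gives the first two formulas, and shows that
$\langle\D3{2/6},\D3{2/6},\D2{1/3}\rangle=0$. For $p=\eta$ the factor is
$\frac13$, and all three vertices lie in $L_2$ exactly when $3\mid c$. This
gives the third formula.

(3) Again $p=0$, the factor is $\frac16$, and the degree is $2N$. The vertex
$\lambda$ always lies in $L_3$. The vertex $\lambda\eta$ lies in $L_3$ if
$N\equiv0\pmod3$, and in $L_2$ if $N\equiv1\pmod3$.
\end{proof}

\begin{remark}
The triangle $(0,\lambda,\lambda\eta)$ in (3) and its reflection in the side
$[0,\lambda]$ form a rhombus. These are the rhombi found by Hong and Shin, and
Proposition~\ref{prop:triangle} shows that their list is complete.
\end{remark}

\subsection{The product on $QH^*_{orb}(\PQ)$}

\begin{proof}[Proof of Theorem~\ref{thm:244}]
Let $\{j,k\}=\{2,3\}$ and $p\in L_j$, so that the factor is $\frac14$.
Translation by $\sigma$ preserves $L_1$ and exchanges $L_2$ with $L_3$. For
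$\lambda=a+b\ii$ we have $|\lambda|^2=Q_G(a,b)$ and
\[
\lambda v_2=\tfrac12\bigl(a+b\ii\bigr),\qquad
\lambda v_3=\tfrac12\bigl((a-b)+(a+b)\ii\bigr).
\]
The parities of $a$ and $b$ therefore locate the vertices as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|cc}
a,\ b&Q_G(a,b)\bmod4&p+\lambda v_2&p+\lambda v_3\\ \hline
\text{one odd, one even}&1&L_1&L_k\\
\text{both even}&0&L_j&L_j\\
\text{both odd}&2&L_k&L_j
\end{array}
\]
By \eqref{eq:count}, the three rows give the three formulas of the theorem, and
no other inputs occur.
\end{proof}

\end{document}
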